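\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Fin}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\title{Resolving Uniformly Presented Modules over Any Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

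\begin{document}
\maketitle

\begin{abstract}
Wiltshire-Gordon proved that a finitely generated functor of degree $k$ from finite sets to $\QQ$-vector spaces has a resolution of length $k$ by Schur functors and certain Koszul cokernels. We show that this statement fails over every ring that is not a $\QQ$-algebra, and we prove a replacement that holds over all rings, with the same length. Only the zeroth term needs anything besides Schur functors; its extra summand is built from tensor powers of the reduced permutation module. Over $\QQ$ we lower the length to $k-2$, which is optimal for resolutions of this shape.
\end{abstract}

\section{Introduction}

\subsection{A first example}
For a commutative ring $R$, let $V[n]$ be the quadratic part of
\begin{equation}\label{first}
R[\,y_{ij}\,]\;\big/\;(\,y_{ij}+y_{jk}-y_{ik}\,),\qquad i,j,k\in\{1,\dots,n\}.
\end{equation}
The substitution $y_{ij}=x_j-x_i$ identifies $V[n]$ with $\Sym^2J$, where $J\subset R^n$ consists of the vectors with coordinate sum zero. Thus $V[n]$ is free of rank $\binom n2$, whatever $R$ may be.

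Its resolutions are more sensitive to $R$. Over $\QQ$, it is the kernel of the map $x_ix_j\mapsto x_i+x_j$ from $\Sym^2\QQ^n$ to $\QQ^n$. This map has the section $x_i\mapsto\frac12x_i^2$, so there is an exact sequence
\[
0\to\QQ^n\to\Sym^2\QQ^n\to V[n]\to0
\]
compatible with all functions between indexing sets. Over $\mathbb F_2$ there is no finite resolution by Schur functors at all, even with the help of the Koszul cokernels that suffice over $\QQ$. There is, however, an exact sequence
\begin{equation}\label{firstres}
0\to\mathbb F_2^n\to\Sym^2\mathbb F_2^n\to J\oplus J^{\otimes2}\to V[n]\to0 .
\end{equation}
Our aim is to produce a resolution like (\ref{firstres}) for every such presentation over every ring.

\subsection{Representations of $\Fin$ over a ring}
Let $\Fin$ be the category of finite sets and all functions, and let $R$ be an associative ring with unit. A \emph{representation} is a functor $V$ from $\Fin$ to left $R$-modules. It \emph{has degree $\le k$} if it is generated by its values on sets of size at most $k$. A uniform presentation in the sense of \cite{WG}, such as (\ref{first}), defines a finitely generated representation.

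\subsection{Summary of results}
For a representation $V$ of degree $\le k$, we prove the following.
\begin{itemize}
\item Over any ring, $V$ has a resolution of length $k$ by Schur modules, with one explicit extra summand in the zeroth term.
\item The extra summand can be omitted exactly when the cosimplicial cohomology of $V$ vanishes.
\item Over $\QQ$, length $k-2$ suffices when $k\ge3$, and is sometimes needed.
\item Over any field, products of symmetric powers can replace general Schur modules, at the cost of a longer resolution.
\end{itemize}
We also show that the building blocks of \cite{WG} are insufficient as soon as some prime is not invertible. The first bullet is the main theorem. It appears as Theorem \ref{A}, and in a more precise form as Theorem \ref{B}.

Outside characteristic zero, Schur modules are not projective, so the usual control of length by $\Ext$ groups is unavailable. We work instead with resolutions that split over each symmetric group. The natural construction has length about $2k$. The main step, Lemma \ref{key}, removes its upper half by studying fixed points in the partition lattice.

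\section{Prior work}

\subsection{Resolutions in characteristic zero}
The main theorem of \cite{WG} resolves a finitely generated rational representation of degree $k$ by terms $\PP_i\oplus\mathbb D_i$, for $0\le i\le k$. Here $\PP_i$ is a Schur projective of degree $k-i$, and $\mathbb D_i$ is a sum of Koszul cokernels $D_{k-i+1}$ and $D_{k-i+2}$. Ryba \cite{Ry} resolved the simple representations explicitly using free Lie algebras, categorifying a formula of Assaf and Speyer \cite{AS}. Our complex $\BB_n$ is a bar-complex version of his. Powell \cite{P2} placed such complexes in a relative Koszul duality. The projective dimension computed in Theorem \ref{rational} could also be extracted from these two papers.

Steinberg \cite{St} proved that the complex algebra of the monoid of all self-maps of a $k$-element set has global dimension $k-1$. Theorem \ref{split} is a relative form of his theorem, valid over every ring.

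\subsection{Other coefficients}
Sam and Snowden \cite{SS} proved noetherianity over noetherian rings. Powell \cite{P1} studied the projectives $Q_j$ and the tensor powers $T_j$ used below over any commutative ring; the facts in Section \ref{TQ} are taken from his paper. Li \cite{Li} classified the simple representations over any field. We know of no earlier finite resolution theorem for general representations over $\ZZ$ or in positive characteristic.

\subsection{Borrowed methods}
Building a resolution one cardinality at a time is the method of latching and matching objects \cite{BM}. The complex $\sL_n$ computes the $\mathrm{FI}$-homology of Church and Ellenberg \cite{CE}, and the shift and derivative functors come from the same subject. Lemma \ref{pointed}(a) is the cross-effect decomposition \cite{Pi}. One filtration in Lemma \ref{key} is an instance of the complementation method of Bj\"orner and Walker \cite{BW}, which Arone and Brantner \cite{ArB} applied equivariantly to partition lattices. We prove the cases we need.

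\section{Summary of notation}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$ and $V[n]=V([n])$. The symmetric groups of $[n]$ and $X$ are $\cS_n$ and $\cS_X$. Functions act on the left.
\item Unadorned tensor products are over $\ZZ$. If $F$ is a functor to abelian groups and $M$ is an $R$-module, then $F\otimes M$ is a representation and $\Hom(F,V)$ is an $R$-module.
\item $F_n(X)=\ZZ[X^n]$, so that $\Hom(F_n,V)=V[n]$. Also $\Lambda^n(X)=\bigwedge^n\ZZ X$.
\item Set partitions are ordered by refinement, with the discrete partition $\hat0$ at the bottom. A partition $\pi$ is regarded as its set of blocks, so $|\pi|$ and $V(\pi)$ make sense.
\item Operations on complexes are followed by totalization, with the usual signs. For complexes with a group action, homotopies and contractions are required to be equivariant.
\end{itemize}
Two standard facts will be used repeatedly.
\begin{itemize}
\item[(H1)] A complex is contractible if it has a finite filtration, split in each degree, with contractible quotients.
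\item[(H2)] Let a group act on a poset. Suppose there are a fixed element $c$ and an equivariant order-preserving self-map $f$ with $z\ge f(z)\le c$ for all $z$. Then the augmented chain complex of the poset is contractible. This is Quillen's conical contraction \cite{Q}; the two prism homotopies are equivariant.
\end{itemize}

\section{The building blocks}

\subsection{Schur modules}
\begin{defn}
A \textbf{Schur module of degree $\le k$} is a representation
\[
\mathbb SW=\bigoplus_{n\le k}F_n\otimes_{\cS_n}W_n ,
\]
where each $W_n$ is an $R\cS_n$-module.
\end{defn}
Over $\QQ$ these are projective, and the finitely generated ones are the Schur projectives of \cite{WG}. Over a field, taking for $W_n$ the permutation module on the cosets of a Young subgroup gives
\[
S^\mu(X)=\Sym^{\mu_1}(RX)\otimes_R\dots\otimes_R\Sym^{\mu_r}(RX).
\]

\begin{defn}
A representation is \textbf{pointed} if it extends to a functor on finite sets and partially defined functions.
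\end{defn}
A partial function acts on $\ZZ X$ by killing the basis vectors on which it is undefined. Hence any functor of $\ZZ X$ or of $RX$ is pointed. This includes Schur modules, exterior and divided powers, and the characteristic-free Schur and Weyl functors. The \emph{shift} $\Sigma V(X)=V(X\sqcup\{*\})$ of any representation is also pointed: send the undefined points to $*$.

\subsection{Tensor powers of the reduced permutation module}\label{TQ}
Let $J(X)=\ker(\ZZ X\to\ZZ)$. Let $T_0$ be $\ZZ$ on the empty set and zero elsewhere, and let $T_1$ be zero on the empty set and constantly $\ZZ$ elsewhere. Put
\[
T_j=J^{\otimes(j-1)}\quad(j\ge2),\qquad Q_0=F_0,\qquad Q_j=F_1\otimes T_j\quad(j\ge1).
\]
There are exact sequences $0\to T_{j+1}\to Q_j\to T_j\to0$. For $j\geq1$, they arise by tensoring $0\to J\to F_1\to T_1\to0$ with $T_j$.

For $x\in X$ we have $\ZZ X=\ZZ x\oplus J(X)$. Take $x$ to be the first coordinate of a tensor in $F_n(X)$ and split each remaining factor in this way. This gives
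\begin{equation}\label{DK}
F_n\cong\bigoplus_{j=1}^nQ_j^{\oplus\binom{n-1}{j-1}}\qquad(n\ge1).
\end{equation}
So the $Q_j$ are projective, and they splice to a projective resolution $(Q_\bullet,\partial)$ of $T_0$.

\subsection{Cohomology}
The $F_j$ form a second projective resolution of $T_0$, with the alternating sum of coordinate deletions as differential. Hence the cochain complexes
\[
NV=\Hom(Q_\bullet,V)\qquad\text{and}\qquad V[\bullet]=\Hom(F_\bullet,V)
\]
are naturally homotopy equivalent. We write $h^j(V)$ for their cohomology and call $V$ \textbf{acyclic} if $h^*(V)=0$. Short exact sequences of representations give long exact sequences in $h^*$.

The Koszul complex $\Lambda^\bullet$ is a quotient of $F_\bullet$ and also resolves $T_0$. As in \cite{WG}, put $D_j=\coker(\Lambda^{j+1}\to\Lambda^j)$. The subcomplex
\[
\Alt(V)=\Hom(\Lambda^\bullet,V)\subseteq V[\bullet]
\]
consists of the \emph{alternating cochains}. These are the $v\in V[j]$ that transform by the sign character and are killed by all non-injective functions out of $[j]$.

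\subsection{Exceptional modules}
\begin{defn}
Let $K=(K^0\to\dots\to K^k)$ be a cochain complex of $R$-modules. Its \textbf{exceptional module} $\EE(K)$ is the quotient of $\bigoplus_jQ_j\otimes K^j$ by the relations
\[
\partial q\otimes a=q\otimes da\qquad(q\in Q_{j+1}(X),\ a\in K^j).
\]
\end{defn}
This representation has degree $\le k$. By construction, maps $\EE(K)\to V$ correspond to cochain maps $K\to NV$. If $K$ has zero differential, then $\EE(K)=\bigoplus_jT_j\otimes K^j$. In general $\EE(K)$ has a filtration with these summands as quotients (Lemma \ref{E}).

\section{Results}

\subsection{The main theorem}
\begin{thm}[Version A]\label{A}
Let $R$ be any ring and let $V$ have degree $\le k$, where $k\ge1$. There is an exact sequence
\begin{equation}\label{res}
0\to\PP_k\to\dots\to\PP_1\to\PP_0\oplus\EE\to V\to0
\end{equation}
in which the $\PP_i$ are Schur modules of degree $\le k$ and $\EE$ is an exceptional module of degree $\le k$. If $R$ is a field, one may take $\EE=\bigoplus_{j\le k}T_j\otimes h^j(V)$. If $R$ is left noetherian and $V$ is finitely generated, all terms may be taken finitely generated.
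\end{thm}

\begin{cor}\label{acyclic}
A representation of finite degree has a finite resolution by Schur modules if and only if it is acyclic.
\end{cor}

\subsection{Companion theorems}
The bound on length comes from the next result, which needs no hypothesis on $V$.

\begin{thm}[Split resolutions]\label{split}
For any representation $V$ and any $k\ge1$, there is a complex
\[
0\to\PP_k\to\dots\to\PP_0\to V\to0,
\]
with the $\PP_i$ Schur modules of degree $\le k$, whose value at $[n]$ is a contractible complex of $R\cS_n$-modules for every $n\le k$. If $V[0]=0$, one may take $\PP_k=0$. Both bounds on the length are sharp over every nonzero ring.
\end{thm}

The $T_j$ cannot be replaced by the $D_j$, however generously Schur functors are defined.

\begin{thm}[Failure of the rational statement]\label{fail}
Suppose the prime $p$ is not invertible in $R$. Then $J^{\otimes p}\otimes R$ has no finite resolution by direct sums of pointed representations and representations of the form $D_j\otimes M$.
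\end{thm}

\begin{thm}[Optimal rational resolutions]\label{rational}
Let $R=\QQ$, and let $V$ be finitely generated of degree $\le k$, where $k\ge3$. There is an exact sequence
\[
0\to\PP_{k-2}\to\dots\to\PP_1\to\PP_0\oplus\bigoplus_{j\le k}D_j\otimes h^j(V)\to V\to0
\]
in which $\PP_i$ is a Schur projective of degree $\le k-i$. The quotient $C^k$ of $F_k\otimes\QQ$ by the span of the non-injective functions has projective dimension $k-2$. It has no shorter resolution of this shape or of the shape (\ref{res}).
\end{thm}

Over a field, a finite list of building blocks suffices in each degree.

\begin{thm}[Symmetric powers]\label{sym}
Let $R$ be a field and let $V$ be finitely generated of degree $\le k$, where $k\geq 1$. Then $V$ has a finite resolution
\[
\dots\to\PP_1\to\PP_0\oplus\bigoplus_{j\le k}T_j\otimes h^j(V)\to V\to0
\]
in which each $\PP_i$ is a finite direct sum of representations $S^\mu$ with $|\mu|\le k$.
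\end{thm}

A resolution of the shape (\ref{res}) over $\ZZ$ can be tensored with $\QQ$. So for $k\geq3$ the optimal length over $\ZZ$ lies between $k-2$ and $k$. We do not determine it.
\begin{quest}
Which of these three values is correct over $\ZZ$?
\end{quest}

\section{General theory and proofs}

\subsection{Pointed representations}
\begin{lem}\label{pointed}
Let $V$ be pointed.
\begin{enumerate}
\item[(a)] There is a decomposition $V(X)=\bigoplus_{A\subseteq X}V^\circ(A)$, natural for injections. If $V$ is a Schur module of degree $\le k$, then $V^\circ(A)=0$ for $|A|>k$.
\item[(b)] The complexes $V[\bullet]$ and $\Alt(V)$ are contractible. In particular, $V$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The partial identities $e_A$ satisfy $e_Ae_B=e_{A\cap B}$. By M\"obius inversion, the elements $\epsilon_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}e_B$ are orthogonal idempotents with sum $1$. The inclusion of $A$ in $X$ identifies $V^\circ(A):=\epsilon_AV(A)$ with $\epsilon_AV(X)$, and $f\epsilon_A=\epsilon_{f(A)}f$ for every injection $f$. In a Schur module, $V^\circ(A)$ is spanned by the tensors in which every element of $A$ occurs.

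(b) The differential is $\delta=\sum_i(-1)^{i-1}\delta^i$, where $\delta^i$ is the increasing injection omitting $i$. Let $s:[j+1]\to[j]$ be undefined at $1$ and send $i$ to $i-1$ otherwise. Then $s\delta^1=1$ and $s\delta^i=\delta^{i-1}s$ for $i\ge2$, so $s\delta+\delta s=1$. For any function $f$ out of $[j]$, the composite $fs$ equals $\mathrm{id}_{[1]}\sqcup f$ followed by deletion of the first point. Hence $s$ preserves alternating cochains.
\end{proof}

\subsection{Reduction to the acyclic case}
\begin{lem}\label{top}
If $V$ has degree $\le k$, then $N^jV=0$ for $j\ge k+2$ and $h^j(V)=0$ for $j>k$.
\end{lem}
\begin{proof}
By (\ref{DK}), $n^m=\sum_j\binom{n-1}{j-1}\operatorname{rank}N^jF_m$ for all $n\ge1$. So the free abelian group $N^jF_m$ vanishes for $j>m+1$. Now $V$ is a quotient of $P=\bigoplus_{m\le k}F_m\otimes V[m]$, and $N^j$ is exact. This gives the first claim. Since $P$ is acyclic, $N^kP\to N^{k+1}P$ is onto. The same then holds for $V$, which gives the second claim.
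\end{proof}

\begin{lem}[Testing exactness on small sets]\label{extend}
Let $Y$ be a complex of acyclic representations, each with $N^j=0$ for $j\ge k+2$. If $Y[n]$ is exact for $n\le k$, then $Y$ is exact.
\end{lem}
\begin{proof}
For $j\le k$, the complex $N^jY$ is a summand of $Y[j]$, so it is exact. By acyclicity,
\[
0\to N^0Y\to\dots\to N^{k+1}Y\to0
\]
is an exact sequence of complexes. Hence $N^{k+1}Y$ is exact too. By (\ref{DK}), so is every $Y[n]$.
\end{proof}

\begin{lem}\label{E}
The representation $\EE(K)$ has a filtration with quotients $T_j\otimes K^j$, and the unit $K\to N\EE(K)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
We have $\EE(K)[0]=K^0$. For nonempty $X$, the complex $Q_\bullet(X)$ is a direct sum of complexes $\ZZ\xrightarrow{1}\ZZ$. One such summand, in degrees $j+1$ and $j$, contributes $K^{j+1}$ to $\EE(K)(X)$. So $\EE$ is an exact functor, and filtering $K$ by its terms gives the first claim.

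The same filtration reduces the second claim to a module $M$ placed in a single degree $j$. This is clear for $j=0$. The complex $M\xrightarrow{1}M$ in degrees $j,j+1$ is exact. Its exceptional module is $Q_j\otimes M$, which is acyclic because it is a summand of $F_j\otimes M$. The five lemma now carries the claim from $j$ to $j+1$.
\end{proof}

Let $V$ have degree $\le k$, with $k\geq1$. A \emph{model} for $V$ is a cochain complex $K$ in degrees $0,\dots,k$, together with a quasi-isomorphism $K\to NV$ that is split injective in degree zero. By Lemma \ref{top}, the following are models:
\begin{itemize}
\item the truncation $N^0V\to\dots\to N^{k-1}V\to\ker(N^kV\to N^{k+1}V)$, for any $R$;
\item $h^*(V)$ with zero differential and a choice of cocycles, if $R$ is a field;
\item the zero complex, if $V$ is acyclic.
\end{itemize}

\begin{prop}\label{reduce}
Let $K$ be a model for $V$. There is an exact sequence
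\[
0\to V_1\to\PP_0\oplus\EE(K)\to V\to0
\]
in which $\PP_0=\bigoplus_{n\le k}F_n\otimes M_n$ for some $R$-modules $M_n$. The kernel $V_1$ is acyclic, $V_1[0]=0$, and $N^jV_1=0$ for $j\ge k+2$.
\end{prop}
\begin{proof}
Let $M_0$ be a complement to $K^0$ in $V[0]$, and let $M_n=V[n]$ for $1\le n\le k$. The resulting map to $V$ is onto and is bijective at $[0]$. By Lemmas \ref{pointed}(b) and \ref{E}, it induces an isomorphism on $h^*$. So its kernel is acyclic. The last claim follows from Lemma \ref{top} applied to the middle term.
\end{proof}

\subsection{Three complexes of chains}
We attach to each $n\ge0$ three complexes with an action of $\cS_n$.
\begin{itemize}
\item In homological degree $r$, the complex $\sL_n(V)$ is the sum of $V(A_0)$ over all chains $A_0\subsetneq\dots\subsetneq A_r=[n]$. Its differential is the alternating sum of the deletions of $A_0,\dots,A_{r-1}$. Deleting $A_0$ applies the map $V(A_0)\to V(A_1)$.
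\item In homological degree $s$, the complex $\BB_n(X)$ is free abelian on the pairs $(\sigma,f)$. Here $\sigma=(\hat0=\pi_0<\dots<\pi_s)$ is a chain of partitions of $[n]$, and $f:[n]\to X$ is constant on the blocks of $\pi_s$. Its differential is the alternating sum of the deletions of $\pi_1,\dots,\pi_s$.
\item The cochain complex $\sM_n(V)=\Hom(\BB_n,V)$ is, in degree $s$, the product of $V(\pi_s)$ over the chains $\sigma$.
\end{itemize}
For $n\ge1$, the last two complexes vanish above degree $n-1$. For a bounded complex $U$ of $R\cS_n$-modules, put $\BB_n\{U\}=\BB_n\otimes_{\cS_n}U$. Then
\begin{equation}\label{adj}
\Hom(\BB_n\{U\},V)=\Hom_{R\cS_n}(U,\sM_n(V)).
\end{equation}
The orbit of a chain $\sigma$ with stabilizer $H$ contributes the terms $\ZZ[X^{\pi_s}]\otimes_HU_t$ to $\BB_n\{U\}$. Each is a Schur module of degree $\le|\pi_s|\le n-s$.

\begin{lem}\label{chains}
(a) If $V$ is pointed, then $\sL_n(V)$ is homotopy equivalent to $V^\circ[n]$ placed in degree zero.

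(b) As a complex of $\cS_n\times\cS_X$-modules, $\BB_n(X)$ is the direct sum of $\ZZ\Inj([n],X)$ in degree zero and a contractible complex.
\end{lem}
\begin{proof}
(a) Decompose $\sL_n(V)$ using Lemma \ref{pointed}(a). For $A\ne[n]$, the coefficient of $V^\circ(A)$ is the shifted augmented chain complex of the poset of proper subsets containing $A$. Contract it by coning to $A$.

(b) Decompose according to $f$. Let $\kappa$ be the partition into fibers of $f$. If $f$ is not injective, its summand is the shifted augmented chain complex of the poset $(\hat0,\kappa]$. Contract it by coning to $\kappa$. Both constructions respect the group actions.
\end{proof}

\begin{prop}\label{layers}
Let $V$ be a representation. For $0\le n\le k$, let $U_n$ be a bounded complex of $R\cS_n$-modules in nonnegative degrees that is homotopy equivalent to $\sL_n(V)$. Then there are a complex $P$ and a map $P\to V$ such that:
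\begin{enumerate}
\item[(a)] $P$ has a filtration, split in each degree, with quotients $\BB_n\{U_n\}$ for $0\le n\le k$;
\item[(b)] $P[n]\to V[n]$ is a homotopy equivalence of complexes of $R\cS_n$-modules for $n\le k$.
\end{enumerate}
\end{prop}
\begin{proof}
Induct on $k$, starting with $P=0$ for $k=-1$. Let $P'\to V$ be the map constructed for $k-1$, and let $Z$ be its cone. Then $Z[n]$ is contractible for $n<k$. Consider the natural maps
\[
\sL_k(V)\longrightarrow\sL_k(Z)\longleftarrow Z[k]\longleftarrow\sM_k(Z).
\]
The first is a homotopy equivalence, because $\sL_k(P')$ is contractible by Lemmas \ref{chains}(a) and \ref{pointed}(a) and (H1). The second and third are split in each degree. Their cokernel and kernel, respectively, are filtered by complexes induced from values of $Z$ on sets of size less than $k$. By (H1), they are homotopy equivalences as well.

We obtain a map $U_k\to\sM_k(Z)$ whose composite to $Z[k]$ is a homotopy equivalence. By (\ref{adj}), it corresponds to a chain map $g:\BB_k\{U_k\}\to Z$.

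By Lemma \ref{chains}(b), $\BB_k\{U_k\}[k]$ is the sum of $U_k$ and a contractible complex. The restriction of $g$ to $U_k$ is the composite just mentioned, so $g$ is a homotopy equivalence at $[k]$. At $[n]$ with $n<k$, its source and target are both contractible. Thus the cone of $g$ is contractible at every $[n]$ with $n\le k$. This cone is also the cone of a map $P\to V$, where $P$ is a degreewise split extension of $\BB_k\{U_k\}$ by $P'$.
\end{proof}

\subsection{Fixed points}
For a bounded complex of representations $Y$ and a representation $V'$, put
\[
\Psi_n(Y,V')=\Hom_{R\cS_n}(\sL_n(Y),\sM_n(V')).
\]
For a single representation $Y$ and $n\geq1$, this complex extends up to degree $2n-1$. We will show that it has no cohomology above degree $n$.

\begin{lem}[Fixed Point Lemma]\label{key}
Let $Y$ be a bounded complex of representations in homological degrees $\le0$. Suppose that, for every finite set $A$ and every $a\in A$, the complex $Y(A)$ is contractible over the stabilizer of $a$ in $\cS_A$. Then $H^j\Psi_n(Y,V')=0$ for $j>n$. If $Y[0]$ is also contractible, the same holds for $j=n$.
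\end{lem}
\begin{proof}
For $u\le v$ in a finite poset, let $I(u,v)$ be the complex whose basis in degree $s$ is the set of chains $u=z_0<\dots<z_s=v$. Its differential deletes interior elements. If $u<v$, it is the shifted augmented chain complex of the open interval between them.

Filter $\sL_n(Y)$ by $|A_0|$ and $\sM_n(V')$ by $|\pi_s|$. The graded pieces of $\Psi_n(Y,V')$ are indexed by the orbits of pairs $(A,\pi)$, where $A$ is a subset and $\pi$ is a partition of $[n]$. Fix such a pair, with stabilizer $G$. For $H\le G$ and a complex $C$ of $\ZZ H$-modules, write
\[
\Phi_H(C)=\Hom_{RH}\bigl(C\otimes Y(A),\,V'(\pi)\bigr).
\]
The piece to be studied is
\begin{equation}\label{piece}
\Phi_G\bigl(I(A,[n])\otimes I(\hat0,\pi)\bigr).
\end{equation}
The functor $\Phi_G$ preserves contractibility and turns degreewise split filtrations into filtrations. On a complex induced from $H$, it is computed by $\Phi_H$. Let $B$ be the union of the blocks of $\pi$ that are disjoint from $A$.

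\medskip\noindent
\emph{Case 1: $\pi|_B$ is not discrete.} We show that (\ref{piece}) is exact. Filter $I(\hat0,\pi)$ by degree. It then suffices to treat $\Phi_H(I(A,[n]))$, where $H\le G$ is the stabilizer of a chain $\hat0=\pi_0<\dots<\pi_s=\pi$.

Let $\rho$ be the first of the restrictions $\pi_i|_B$ that is not discrete, and put $\Gamma=\prod_{\beta\in\rho}\cS_\beta$. The set $B$ is a union of blocks of every $\pi_i$, and each $\pi_i|_B$ is either discrete or at least as coarse as $\rho$. So $\Gamma$ is a subgroup of $H$. It is normal, since $H$ preserves $B$ and $\rho$. It fixes each point of $A$ and each block of $\pi$, so it acts trivially on $Y(A)$ and $V'(\pi)$. We may therefore replace $I(A,[n])$ by its $\Gamma$-coinvariants.

Up to $\Gamma$, a chain of subsets is determined by the sizes of its intersections with the $\Gamma$-orbits $O$ in $[n]\setminus A$. The coinvariants are thus the complex $I(\text{bottom},\text{top})$ of the lattice $\prod_O\{0,1,\dots,|O|\}$. Some $O$ has at least two points, so $c=(1,\dots,1)$ lies in the open interval. The inequalities $z\ge z\wedge c\le c$ and (H2) give an $H$-equivariant contraction.

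\medskip\noindent
\emph{Case 2: $\pi|_B$ is discrete.} If $A$ is empty, then $\pi=\hat0$. In that case (\ref{piece}) vanishes above degree $n$, and it is exact if $Y[0]$ is contractible. Assume from now on that $A$ is nonempty. We show that (\ref{piece}) has no cohomology in degrees $\ge n$.

Put $B'=[n]\setminus(A\cup B)$. Let $\xi$ be the partition that agrees with $\pi$ on $A$ and has singleton blocks elsewhere. Call a partition $u\le\pi$ \emph{separating} if no block of $u$ contains two points of $A$; equivalently, $u\wedge\xi=\hat0$. Call a separating $u$ \emph{anchored} if every point of $B'$ shares a block of $u$ with a point of $A$; equivalently, $u\vee\xi=\pi$.

Filter $I(\hat0,\pi)$ by the number of separating partitions in a chain. These partitions form an initial segment $\pi_0<\dots<\pi_t=u$, and the graded pieces split according to this segment.

Suppose $u$ is not anchored. Then $u\ne\pi$, since $\pi$ is anchored whenever it is separating. So $\pi$ is not separating, and $\xi\ne\hat0$. The summand belonging to the segment is the shifted augmented chain complex of the poset
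\[
\{\,z:\ u<z<\pi,\ \ z\wedge\xi\ne\hat0\,\}.
\]
This poset contains $u\vee\xi$. With each $z$ it also contains $u\vee(z\wedge\xi)$, and
\[
z\ \ge\ u\vee(z\wedge\xi)\ \le\ u\vee\xi .
\]
By (H2), the summand is contractible over the stabilizer of the segment. It contributes no cohomology to (\ref{piece}).

Filter what remains by degree. We are left with the complexes $\Phi_H(\ZZ)$, with $\ZZ$ placed in degree $r+s$, where $H$ is the stabilizer of a pair of chains
\[
A=A_0\subsetneq\dots\subsetneq A_r=[n],\qquad\hat0=\pi_0<\dots<\pi_s=\pi,
\]
and some $\pi_t=u$ is anchored. Such a complex vanishes above degree $r+s$. By hypothesis, it is exact if $H$ fixes a point of $A$. So it is enough to prove that $r+s\le n-1$ when $H$ fixes no point of $A$. This follows from three estimates.
\begin{itemize}
\item The partition $u$ defines an $H$-equivariant map $B'\to A$, so $H$ fixes no point of $B'$. Each $A_i$ is $H$-stable. Hence $r$ is at most the number of $H$-orbits in $B\cup B'$, and $r\le|B|+\frac12|B'|$.
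\item Each step $\pi_{i-1}<\pi_i$ with $i\le t$ merges blocks inside some block of $u$. That block contains exactly one point of $A$, so an element of $H$ carries it to a different block, where the same step also performs a merger. Each step therefore lowers the number of blocks by at least two. Since $|u|=n-|B'|$, we get $t\le\frac12|B'|$.
\item We have $|u|=|A|+|B|$ and $|\pi|\ge1+|B|$, so $s-t\le|A|-1$.
\end{itemize}
Adding them gives $r+s\le|A|+|B|+|B'|-1=n-1$.
\end{proof}

\begin{prop}\label{vanish}
For all representations $V$ and $V'$, we have $H^j\Psi_n(V,V')=0$ for $j>n$. If $V[0]=0$, the same holds for $j=n$.
\end{prop}
\begin{proof}
For $n=0$, the complex is $\Hom(V[0],V'[0])$ in degree zero. Let $n\ge1$. Let $\Delta V$ be the cokernel of $V\to\Sigma V$, and consider
\[
Y=(V\to\Sigma V\to\Delta V)
\]
in homological degrees $0,-1,-2$. For $a\in A$, sending $*$ to $a$ gives a retraction $A\sqcup\{*\}\to A$ that commutes with the stabilizer of $a$. So $Y$ satisfies the hypothesis of Lemma \ref{key}. Moreover, $Y[0]$ is contractible if $V[0]=0$.

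Filter $Y$ by its terms. The resulting long exact sequences show that $H^j\Psi_n(V,V')$ vanishes whenever the three groups
\[
H^j\Psi_n(Y,V'),\qquad H^j\Psi_n(\Sigma V,V'),\qquad H^{j+1}\Psi_n(\Delta V,V')
\]
vanish. Lemma \ref{key} handles the first. The second vanishes for $j\ge n$, by Lemma \ref{chains}(a) and because $\sM_n(V')$ stops in degree $n-1$. Since $\Psi_n(V,V')$ is zero in degrees $\ge2n$ for every $V$, descending induction on $j$, for all $V$ at once, proves the first claim. One more step proves the second.
\end{proof}

\begin{lem}[Folding]\label{fold}
Let $P$ be a complex in degrees $0,\dots,m$, with $m\ge2$ and $H^m\Hom(P,P_m)=0$. Then $P$ is homotopy equivalent to a complex
\[
0\to P_{m-1}\to P_{m-2}\oplus P_m\to P_{m-3}\to\dots\to P_0 .
\]
\end{lem}
\begin{proof}
The identity of $P_m$ is a coboundary, so $d:P_m\to P_{m-1}$ has a retraction $q$. Use $(d,q)$ as the first differential of the new complex. Both complexes are then direct sums of $\ker q\to P_{m-2}\to\cdots$ and a contractible complex $P_m\xrightarrow{1}P_m$.
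\end{proof}

\subsection{Proofs of the companion theorems}

\subsubsection{Proof of Theorem \ref{split} on split resolutions}
Apply Proposition \ref{layers} with $U_n=\sL_n(V)$. This gives a bounded complex $P$ of Schur modules of degree $\le k$. By (\ref{adj}), $\Hom(P,V')$ has a filtration with quotients $\Psi_n(V,V')$ for $n\le k$.

Put $\ell=k-1$ if $V[0]=0$, and $\ell=k$ otherwise. By Proposition \ref{vanish}, $\Hom(P,V')$ has no cohomology above degree $\ell$, for every $V'$. This property is invariant under homotopy equivalence. If $\ell\ge1$, repeated folding shortens $P$ to length $\ell$, and its terms remain Schur modules of degree $\le k$. If $\ell=0$, then $k=1$ and $V[0]=0$, and $P=F_1\otimes V[1]$ already has length zero.

The construction also shows that the $\PP_i$ are finitely generated whenever $V[0],\dots,V[k]$ are finitely generated $R$-modules.

For sharpness, suppose there is such a complex of length $\ell$. By Lemma \ref{chains}(a), $\sL_k(V)$ has no homology above degree $\ell$. Now $\sL_k(T_0\otimes R)=I(\varnothing,[k])\otimes R$ has homology $R$ in degree $k$, since the proper part of the Boolean lattice is a $(k-2)$-sphere. As $\sL_k(F_0\otimes R)$ is exact, $\sL_k(T_1\otimes R)$ has homology $R$ in degree $k-1$. So $T_0\otimes R$ and $T_1\otimes R$ attain the two bounds.\qed

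\subsubsection{Proof of Theorem \ref{fail} on the failure of the rational statement}
We first isolate the obstruction.

\begin{prop}\label{obstruct}
(a) The groups $h^*(D_j\otimes M)$ consist of $M$ in degree $j$, and $\Alt(D_j\otimes M)\to(D_j\otimes M)[\bullet]$ is a quasi-isomorphism.

(b) Suppose $V$ has a finite resolution by direct sums of pointed representations and representations $D_j\otimes M$. Then every class in $h^*(V)$ contains an alternating cocycle.
\end{prop}
\begin{proof}
(a) The sequences $0\to D_{j+1}\to\Lambda^j\to D_j\to0$ have free abelian values, so they remain exact after tensoring with $M$. Since $\Lambda^j\otimes M$ is pointed, the first claim follows by induction on $j$.

The functor $D_j\otimes M$ vanishes on sets of size less than $j$, and its value at $[j]$ is $M$ with the sign action. Hence all its $j$-cochains are alternating. It remains to show that an alternating $i$-cochain $v$ with $i>j$ is zero. This is clear for $j=0$. Otherwise, regard $v$ as an element of $\Lambda^{j-1}[i]\otimes M$. Each basis monomial omits at least two points of $[i]$. Merging those two points preserves the coefficient of that monomial up to sign, and it kills $v$. So every coefficient of $v$ is zero.

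(b) Let $Y_\bullet\to V$ be the resolution. By (a) and Lemma \ref{pointed}(b), the first of the maps of total complexes
\[
\Alt(Y_\bullet)\to Y_\bullet[\bullet]\to V[\bullet]
\]
is a quasi-isomorphism. So is the second, and the composite factors through $\Alt(V)$.
\end{proof}

Now let $V=J^{\otimes p}\otimes R$, and let $q:V\to(\bigwedge^pJ)\otimes R$ be the quotient map. The target of $q$ vanishes at $[p]$ and is $R$ with the sign action at $[p+1]$. Put $a_i=x_{i+1}-x_i$. The element
\[
u=a_1\otimes\dots\otimes a_p\in V[p+1]
\]
is a cocycle. Indeed, its inner cofaces are $a_1\otimes\dots\otimes(a_{i-1}+a_i)\otimes\dots\otimes a_{p+1}$, and the alternating sum telescopes. We may normalize so that $q(u)=1$.

If $V$ had a resolution of the stated kind, then $u$ would be cohomologous to an alternating cocycle $v$. The map $q$ kills coboundaries in this degree, so $q(v)=1$. The cycle $c=(1\,2\cdots p)$ freely permutes the basis $x_i-x_{p+1}$ of $J[p+1]$, and hence freely permutes an $R$-basis of $V[p+1]$. Since $cv=\sgn(c)v$, it follows that
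\[
v=\sum_{i=0}^{p-1}\sgn(c)^ic^iw
\]
for some $w$. Therefore $1=q(v)=p\,q(w)$, contrary to hypothesis.\qed

\subsubsection{Proof of Theorem \ref{rational} on rational resolutions}
Over $\QQ$ the Koszul complex is a projective resolution, so every class in $h^j(V)$ contains an alternating cocycle. Such a cocycle is a map from $D_j$ to $V$. By Lemma \ref{top} and Proposition \ref{obstruct}(a), we obtain a map
\[
E=\bigoplus_{j\le k}D_j\otimes h^j(V)\longrightarrow V
\]
that induces an isomorphism on $h^*$. The representations $D_j\otimes\QQ$ are simple \cite[Theorem 5.5]{WG}. So the kernel is a direct summand of $E$ and is a sum of copies of them. Its cohomology vanishes, so it is zero. Thus $\overline V=V/E$ is acyclic of degree $\le k$.

For any acyclic $W$, the sequence $0\to W\to\Sigma W\to\Delta W\to0$ is exact; injectivity at the empty set holds because $h^0(W)=0$. Hence $\Delta W$ is acyclic. By Lemma \ref{chains}(a), $H_i\sL_n(W)\cong H_{i+1}\sL_n(\Delta W)$ for $i\ge1$. Iterating shows that $\sL_n(W)$ has homology only in degree zero.

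By semisimplicity, we may apply Proposition \ref{layers} to $\overline V$ with $U_n=H_0\sL_n(\overline V)$. The resulting complex $P$ has length at most $k-1$, and $P_i$ has degree $\le k-i$. It resolves $\overline V$ by Lemma \ref{extend}.

Next, $H^{k-1}\sM_k(V')=0$ for every $V'$. Indeed, a maximal chain of partitions is the only maximal chain containing its first $k-1$ members, and $V'[2]\to V'[1]$ is onto. So the last differential is onto. Only the layer $\BB_k\{U_k\}$ of $P$ reaches degree $k-1$, so $H^{k-1}\Hom(P,V')=0$. One folding shortens $P$ to length $k-2$ and preserves the bounds on degree. The horseshoe construction for $0\to E\to V\to\overline V\to0$ gives the required resolution.

For the lower bound, Lemma \ref{chains}(b) shows that $\BB_k\otimes\QQ$ is a projective resolution of $C^k$. In particular $C^k$ is acyclic, and
\[
\Ext^*(C^k,J\otimes\QQ)=H^*\sM_k(J\otimes\QQ).
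\]
The dual of this complex is the sum, over the chains $\sigma$, of the spaces of functions on $[k]$ that are constant on the blocks of $\pi_s$, modulo constant functions. It vanishes above degree $k-2$. It therefore suffices to find a nonzero cycle in that degree.

Arrange $[k]$ in a circle, with edge $e$ joining $e$ to $e+1$ modulo $k$. Let $\psi_e$ be the indicator function of $[e]$. The difference $\psi_e-\psi_{e'}$ is constant across every edge except $e$ and $e'$. For $w\in\cS_k$, let $\sigma_w$ be the chain obtained by contracting the edges $w_1,\dots,w_{k-2}$ in order. Put
\[
z=\sum_{w\in\cS_k}\sgn(w)\,\sigma_w\otimes(\psi_{w_{k-1}}-\psi_{w_k}).
\]
For $1\le i<k-2$, the terms obtained by deleting $\pi_i$ cancel in pairs, by exchanging $w_i$ and $w_{i+1}$. Those obtained by deleting $\pi_{k-2}$ cancel because
\[
(\psi_a-\psi_b)+(\psi_b-\psi_c)+(\psi_c-\psi_a)=0 .
\]
So $z$ is a cycle. It is nonzero, since the coefficient of $\sigma_w$ is $\pm2(\psi_{w_{k-1}}-\psi_{w_k})$. Hence $C^k$ has projective dimension $k-2$.

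Finally, in a resolution of $C^k$ of either shape, the extra summand must be acyclic. A sum of copies of the $D_j$ is then zero. An acyclic $\EE(K)$ has $K$ exact by Lemma \ref{E}, so it is a sum of copies of the $Q_j\otimes\QQ$. Either way the resolution is projective, and its length is at least $k-2$.\qed

\subsubsection{Proof of Theorem \ref{sym} on symmetric powers}
Let $M^\lambda$ be the permutation module of $\cS_n$ on the cosets of the Young subgroup $\cS_\lambda$, and put $\mathcal M=\bigoplus_{\lambda\vdash n}M^\lambda$. We use two published results, both valid over any field.
\begin{itemize}
\item The algebra $\operatorname{End}_{R\cS_n}(\mathcal M)$, which is Morita equivalent to the Schur algebra $S(n,n)$, has finite global dimension \cite{AB,Do}; see also \cite{To}.
\item There are indecomposable modules $Y^\lambda$ such that $M^\lambda$ is the sum of $Y^\lambda$ and copies of the $Y^\mu$ with $\mu$ strictly dominating $\lambda$ \cite{Ja}.
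\end{itemize}
Call a complex $C$ of $R\cS_n$-modules \emph{Young exact} if $\Hom(\mathcal M,C)$ is exact. This means that the invariants of $C$ under every Young subgroup form an exact complex.

Let $C$ be bounded and finite-dimensional, and suppose $\Hom(\mathcal M,C)$ has no homology in negative degrees. Take a finite projective resolution of $\Hom(\mathcal M,C)$ over the endomorphism algebra. It comes from a map $U\to C$ with Young exact cone, where $U$ is a bounded complex of sums of $Y^\lambda$'s in nonnegative degrees. By the second result and induction on dominance, each $Y^\lambda$ becomes a sum of $M^\mu$'s after a sum of $M^\mu$'s is added to it. Adding contractible summands to $U$, from degree zero upward, we may therefore make every term a sum of $M^\mu$'s.

Now let $H$ be the stabilizer in $\cS_\lambda$ of a chain $\sigma$ of partitions. Then $H$ acts on the blocks of $\pi_s$ through a Young subgroup. To see this, suppose $g\in H$ carries a block $\beta$ to another block $\beta'$. The permutation equal to $g$ on $\beta$, to $g^{-1}$ on $\beta'$, and to the identity elsewhere also lies in $H$, and it transposes the two blocks. This has two consequences.
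\begin{itemize}
\item The terms of $\BB_n\{M^\lambda\}$ are sums of representations $S^\mu$ with $|\mu|\le n$.
\item If $Z$ is a bounded complex of representations and $Z[m]$ is Young exact for all $m<n$, then the kernel of $\sM_n(Z)\to Z[n]$ is Young exact.
\end{itemize}

Take $V_1$ from Proposition \ref{reduce}, with $K=h^*(V)$. Repeat the induction of Proposition \ref{layers} for $V_1$, replacing ``contractible'' by ``Young exact.'' At stage $n$, the cone $Z$ lies in nonnegative degrees, so by the second consequence we may choose $U_n\to\sM_n(Z)$ as above. The cone of the adjoint map $\BB_n\{U_n\}\to Z$ is Young exact at each $[m]$ with $m\le n$, by Lemma \ref{chains}(b).

After stage $k$ we have a bounded complex of sums of $S^\mu$'s that resolves $V_1$ on sets of size at most $k$. By Lemma \ref{extend}, it resolves $V_1$. Splice it to the sequence of Proposition \ref{reduce}, in which $\PP_0$ is a sum of copies of the $S^{(1^n)}$.\qed

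\subsection{Precise form of the main theorem}
\begin{thm}[Version B]\label{B}
Let $R$ be any ring, let $V$ have degree $\le k$ with $k\ge1$, and let $K$ be any model for $V$. Then $V$ has a resolution (\ref{res}) by Schur modules of degree $\le k$ and $\EE=\EE(K)$. If $R$ is left noetherian and $V$ and $K$ are finitely generated, so are all the terms. If $V$ is acyclic and $V[0]=0$, then $V$ has a resolution of length at most $k-1$ by Schur modules of degree $\le k$ alone.
\end{thm}

\subsection{Proof of the main theorem}
Form the exact sequence
\[
0\to V_1\to\PP_0\oplus\EE(K)\to V\to0
\]
of Proposition \ref{reduce}. Since $V_1[0]=0$, Theorem \ref{split} gives a complex of Schur modules of degree $\le k$, which we number as
\[
0\to\PP_k\to\dots\to\PP_1\to V_1\to0,
\]
that is exact on sets of size at most $k$. Every term is acyclic and has $N^j=0$ for $j\ge k+2$. For the $\PP_i$ this is Lemmas \ref{pointed}(b) and \ref{top}, and for $V_1$ it is Proposition \ref{reduce}. By Lemma \ref{extend}, the complex is exact everywhere. Splicing the two sequences gives (\ref{res}).

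Under the finiteness hypotheses, each $V[n]$ is a finitely generated $R$-module, and so is each $V_1[n]$. The construction then produces finitely generated terms. If $V$ is acyclic and $V[0]=0$, apply Theorem \ref{split} and Lemma \ref{extend} directly to $V$. This proves Theorem \ref{B}.

Theorem \ref{A} follows by choosing one of the first two models listed before Proposition \ref{reduce}. The third model gives one direction of Corollary \ref{acyclic}. The other direction holds because Schur modules are acyclic.\qed

\section{The first example, resolved}
Let $R=\mathbb F_2$, and write $J$ for $J\otimes\mathbb F_2$. The representation defined by (\ref{first}) is $V=\Sym^2J$. It is generated by $y_{12}y_{13}$, so it has degree $\le3$.

\subsection{Constructing the resolution}
Squaring is linear over $\mathbb F_2$, so there is a surjection
\[
J\oplus J^{\otimes2}\longrightarrow V,\qquad(a,\,b\otimes c)\longmapsto a^2+bc .
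\]
At $[n]$, its kernel has dimension $n(n-1)-\binom n2=\binom n2$. The natural map
\[
\Sym^2\mathbb F_2^n\longrightarrow J\oplus J^{\otimes2},\qquad x_ix_j\longmapsto(y_{ij},\,y_{ij}\otimes y_{ij})
\]
lands in this kernel and kills the squares $x_i^2$. The images of the $\binom n2$ squarefree monomials are independent, as one sees from the coefficients of the tensors $x_i\otimes x_j$. This proves that (\ref{firstres}) is exact, with first map $x_i\mapsto x_i^2$.

The sequence has the shape given by Theorems \ref{A} and \ref{sym}, with $\EE=(T_2\oplus T_3)\otimes\mathbb F_2$. It also shows that $h^2(V)=h^3(V)=\mathbb F_2$.

\subsection{Why the Koszul cokernels do not suffice}
Put $a=y_{12}$ and $b=y_{23}$. The group $\cS_3$ acts on their span as $GL_2(\mathbb F_2)$, and the only nonzero invariant in $V[3]$ is $a^2+ab+b^2$. Merging the points $1$ and $2$ sends this invariant to a nonzero square, so it is not alternating. Thus the nonzero class in $h^3(V)$ contains no alternating cocycle. By Proposition \ref{obstruct}, $V$ has no finite resolution by Schur functors and the $D_j$.

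\begin{thebibliography}{99}
\bibitem{AB} K. Akin and D. Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II: homological considerations}, Adv. Math. 72 (1988).
\bibitem{ArB} G. Arone and L. Brantner, \emph{The action of Young subgroups on the partition complex}, arXiv:1801.01491.
\bibitem{AS} S. Assaf and D. Speyer, \emph{Specht modules decompose as alternating sums of restrictions of Schur modules}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{BM} C. Berger and I. Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. 269 (2011).
\bibitem{BW} A. Bj\"orner and J. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. 4 (1983).
\bibitem{CE} T. Church and J. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017).
\bibitem{Do} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986).
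\bibitem{Ja} G. James, \emph{Trivial source modules for symmetric groups}, Arch. Math. 41 (1983).
\bibitem{Li} L. Li, \emph{Representations of categories of finite relational structures and associated endomorphism monoids}, arXiv:2603.17371.
\bibitem{Pi} T. Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. 318 (2000).
\bibitem{P1} G. Powell, \emph{Functors on the category of finite sets revisited}, arXiv:2407.11623.
\bibitem{P2} G. Powell, \emph{Relative nonhomogeneous Koszul duality for PROPs associated to nonaugmented operads}, arXiv:2406.08132.
\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).
\bibitem{Ry} C. Ryba, \emph{Resolving irreducible $\mathbb CS_n$-modules by modules restricted from $GL_n(\mathbb C)$}, arXiv:1812.07212.
\bibitem{SS} S. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017).
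\bibitem{St} B. Steinberg, \emph{The global dimension of the full transformation monoid} (with an appendix by V. Mazorchuk and B. Steinberg), Algebr. Represent. Theory 19 (2016).
\bibitem{To} B. Totaro, \emph{Projective resolutions of representations of $GL(n)$}, J. Reine Angew. Math. 482 (1997).
\bibitem{WG} J. Wiltshire-Gordon, \emph{Uniformly presented vector spaces}, arXiv:1406.0786.
\end{thebibliography}

\end{document}
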